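\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Definition}{Definition}
\newenvironment{Proof}{\noindent\textbf{Proof.}}{\hfill$\square$\medskip}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbf R}}
\newcommand{\C}{{\mathbf C}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\Ei}{{\mathcal E}^{(\infty)}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\ip}{\mathbin{\lrcorner}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{Higher-Order Symmetries and Noether's Theorem\\ for Scalar Partial Differential Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

A scalar partial differential equation of order $m\geq 2$,
$$
  F(x,u,\nabla u,\ldots,\nabla^m u)=0,\qquad x\in\R^n,\quad n\geq 2,
$$
may be regarded as a hypersurface $\E$ in the jet space $J^m=J^m(\R^n,\R)$. Its differential consequences define the infinite prolongation $\Ei$, on which the total derivatives $D_i$ act. Its {\em linearization} and its {\em symbol} are
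$$
  L=\sum_{|I|\leq m}F_{u_I}D_I,\qquad P(\xi)=\sum_{|I|=m}F_{u_I}\xi^I,
$$
and we always assume $P\neq0$. There are two natural classes of infinitesimal symmetries.
\begin{itemize}
\item {\em Classical symmetries} are contact vector fields on $J^1$ whose prolongations are tangent to $\E$. Their generating functions $\varphi(x,u,\nabla u)$ satisfy $L\varphi=0$ on $\Ei$.
\item {\em Generalized symmetries} are arbitrary solutions of $L\varphi=0$ on $\Ei$, depending on derivatives of any finite order.
\end{itemize}

Bryant, Griffiths and Grossman \cite[\S1.3]{BGG} prove Noether's theorem in the following form: for a non-degenerate Poincar\'e-Cartan form $\Pi$, the map $v\mapsto v\ip\Pi$ identifies the classical symmetries of $\Pi$ with the classical conservation laws. In \cite[\S4.3.2]{BGG} they conjecture a version on $\Ei$. They also show that for $\Delta u=f(u)$, with $f''\neq0$ and $n\geq3$, there is nothing new to be found on $\Ei$. We will see that this last phenomenon requires no special form of the equation. It holds in every order, under a condition on the symbol alone, unless the equation is linear in disguise.

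\begin{Definition}
A real form $P$ of degree $m\geq2$ is {\em admissible} if it is irreducible over $\R$ and, in case $m=2$, has rank at least $3$. The equation $\E$ is {\em linearizable} at $o\in\Ei$ if a local contact transformation, whose prolongation is defined at $o$, carries it near $o$ to an equation $\sum c^I(x)u_I=c(x)$.
\end{Definition}

\begin{Theorem}\label{Main}
Suppose that the symbol of $\E$ at $o\in\Ei$ is admissible, and let $\varphi$ be a generalized symmetry defined near $o$.

\noindent (a) If $d\varphi$ at $o$ is not a linear combination of $dx^i,du,du_i$, then $\E$ is linearizable at $o$.

\noindent (b) If $\E$ is linear, then $\varphi=\sum b^I(x)u_I+b(x)$ near $o$.
\end{Theorem}

Thus, on a nowhere linearizable equation with admissible symbol, {\em every generalized symmetry is locally classical}. The equation may be fully non-linear, of any type, and merely smooth. The condition on the symbol cannot be relaxed. For $m=2$, the equations of Liouville and Burgers are the classical counterexamples of ranks $2$ and $1$. For $m\geq3$, every excluded symbol occurs in a counterexample.

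\begin{Theorem}\label{Sharp}
Let $P\neq0$ be a form of degree $m\geq3$ that is reducible over $\R$. There is an analytic equation with symbol $P$ at a point $o$, which is not linearizable at $o$ and has generalized symmetries of arbitrarily high order there.
\end{Theorem}

For variational problems, the consequence is that the classical Noether map already reaches the conservation laws of all orders. Let $\mathfrak g_\Pi$ be the Lie algebra of vector fields preserving $\Pi$, and let $\bar{\mathcal C}$ be the space of conservation laws on $\Ei$, as defined in \cite[\S4.3.2]{BGG} and recalled in \S\ref{Noether}.

\begin{Theorem}\label{AllOrders}
Let $\Pi$ be a non-degenerate Poincar\'e-Cartan form on a connected open set $M\subset J^1$. Let $\E\subset J^2$ be an open part of its Euler-Lagrange equation, mapping onto $M$ with connected fibers, on which the symbol has rank at least $3$. If $\E$ is nowhere linearizable, then $v\mapsto[v\ip\Pi]$ is an isomorphism $\mathfrak g_\Pi\to\bar{\mathcal C}$.
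\end{Theorem}

This covers every nowhere linearizable problem given by a non-degenerate first-order Lagrangian in $n\geq3$ variables. For example, all conservation laws for hypersurfaces of prescribed mean curvature, in any Riemannian manifold of dimension at least $4$, come from Killing fields.

\medskip

The earlier results known to us concern particular families of equations. Besides \cite{BGG}, the closest is that of Meshkov \cite{Mesh}. For Lagrangians $\frac12h_{ab}(u)\,\partial u^a\!\cdot\partial u^b-V(u)$ in more than two variables, he showed that higher symmetries occur only when a linear subsystem can be split off. For second-order equations with non-degenerate symbol, Theorem~\ref{Main}(b) is due to Shapovalov and Shirokov \cite{SS}. Anderson and Torre \cite{AT} classified the generalized symmetries of the Einstein equations, and Igonin \cite{Ig} bounded the order of conservation laws for a class of evolutionary systems. The introduction of \cite{OP} surveys this literature and remarks on the lack of general bounds. Our theorems concern one unknown function, so they do not contain these results on systems.

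Several ideas in the proof are borrowed. That a higher symmetry should force interactions to vanish is the principle of the Coleman-Mandula theorem \cite{CM}. Its expression through resonances of three and four waves is due to Zakharov and Schulman \cite{ZS}, and is related to the symbolic method \cite{MNW}. Those arguments expand about a constant solution, whereas we work at an arbitrary jet. The obstruction that we use is the Atiyah class, in Molino's sense \cite{Mol}, of the distribution spanned by the $D_i$. The identity (\ref{Jacobi2}) is modelled on Kapranov's Jacobi identity for Atiyah classes \cite{Kap}. Finally, the isomorphism conjectured in \cite{BGG} follows quickly from a theorem of Vinogradov \cite{Vin}, a possibility raised in \cite{BGG}. We include that deduction in \S\ref{Noether} and claim no novelty for it.

Section 1 collects some algebraic geometry of the cone $P=0$. In Section 2, we show that $\E$ is linearizable exactly when its contact forms carry an invariant connection. In Section 3, we construct such a connection from a higher-order symmetry, and prove Theorems~\ref{Main} and~\ref{Sharp}. Section 4 treats conservation laws and examples. Throughout, a function on $\Ei$ is a smooth function on some finite prolongation, and repeated indices are summed.

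\section{The Characteristic Cone}

In this section, $P$ is a fixed admissible form. Over $\C$, it is either irreducible or the product of two non-proportional conjugate irreducible factors, and it has no linear factor. We set
$$
  X=\{P=0\}\subset\C^n,\qquad R=\C[\xi_1,\ldots,\xi_n]/(P),\qquad R_r=R^{\otimes r}.
$$
Then $R_r$ is the ring of polynomial functions on $X^r$. Points of $X^2$ and $X^3$ are written $(\xi,\eta)$ and $(\xi,\eta,\zeta)$, and $\Sigma$ denotes $\xi+\eta$ or $\xi+\eta+\zeta$, respectively.

\begin{Lemma}\label{NZD}
(a) As $\xi$ ranges over a component of $X$, the covectors $dP_\xi$ span a space of dimension at least $3$.

\noindent (b) $dP_\xi(\eta)$ is not a zero-divisor in $R_2$, and $P(\Sigma)$ is not a zero-divisor in $R_2$ or $R_3$.
\end{Lemma}

\begin{Proof}
Let the component be $\{Q=0\}$, with $Q$ irreducible. If a vector $w$ is annihilated by all of these covectors, then $Q$ divides $\partial_wQ$, so $\partial_wQ=0$. If such $w$ formed a subspace of codimension at most $2$, then $Q$ would be a binary form, and would have a linear factor. This proves (a).

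No component of $X$ lies in a hyperplane, so $dP_\xi(\eta)$ does not vanish identically on any component of $X^2$. It is the derivative of $P(\xi+t\eta)$ at $t=0$, so the same holds for $P(\xi+\eta)$. For $r=3$, set $\zeta=0$.
\end{Proof}

Consequently $R_r/(P(\Sigma))$ is a complete intersection, and has no embedded primes. Its zero locus
$$
  Z_r=\{P(\Sigma)=0\}\subset X^r\qquad(r=2,3)
$$
has pure dimension $r(n-1)-1$.

Now fix a real, homogeneous, non-zero $\sigma\in R$ of degree $k\geq2$. Conjugation permutes the components of $X$ transitively, so $\sigma$ vanishes identically on none of them. Modulo $P(\Sigma)$, we define
$$
  \Delta_2\sigma=\sigma(\xi)+\sigma(\eta)-\sigma(\Sigma),\qquad
  \Delta_3\sigma=\sigma(\xi)+\sigma(\eta)+\sigma(\zeta)-\sigma(\Sigma).
$$
Call a $2$-plane in $\C^n$ {\em transverse} if the restriction of $P$ to it has $m$ distinct linear factors. Let $T\subset Z_2$ be the open set of pairs that span a transverse plane. Note that $T$ is empty when $m=2$.

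\begin{Lemma}\label{Three}
If $V\in R_2$ vanishes on $T$, and $\Delta_2\sigma\cdot V\equiv0$ modulo $P(\Sigma)$, then $V\equiv0$ modulo $P(\Sigma)$.
\end{Lemma}

\begin{Proof}
It suffices to prove this at the generic point of each component $Y$ of $Z_2$. Along $T$, the covectors $dP_\xi$, $dP_\eta$, $dP_\Sigma$ are pairwise independent, so the three equations defining $Z_2$ have independent differentials. This settles the case in which $Y$ meets $T$.

Suppose that $Y$ misses $T$. A pair in $Z_2$ whose span is not contained in $X$ is linearly independent. A plane not contained in $X$ carries at most a $1$-dimensional family of such pairs, and the non-transverse planes form a family of dimension at most $2n-5$. Since $\dim Y=2n-3$, every pair in $Y$ must have its span in $X$. So $Y$ is a component of the variety of all such pairs. It is therefore invariant under $GL(2,\C)$ and, being closed, under all $2\times2$ matrices. By dimension, one of its two projections dominates a component of $X$. Hence $Y$ contains a pair $(\xi,\xi)$ with $\sigma(\xi)\neq0$, at which
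$$
  \Delta_2\sigma=(2-2^k)\,\sigma(\xi)\neq0.
$$
Thus $\Delta_2\sigma$ is a unit at the generic point of $Y$.
\end{Proof}

The remaining two lemmas will be used to verify the hypothesis $V|_T=0$. They are not needed for second-order equations.

\begin{Lemma}\label{Four}
None of the functions $P(\xi+\eta)$, $P(\xi+\zeta)$, $P(\eta+\zeta)$, $\Delta_3\sigma$ vanishes identically on a component of $Z_3$. In particular, $\Delta_3\sigma$ is not a zero-divisor modulo $P(\Sigma)$.
\end{Lemma}

\begin{Proof}
Let $Y$ be a component, lying in a product $X'\times X''\times X'''$ of components of $X$. We claim that $Y$ dominates $X'\times X''$. If not, then $Y=Y'\times X'''$ with $\dim Y'=2n-3$. For $(\xi,\eta)\in Y'$, homogeneity gives $P(\zeta+t(\xi+\eta))=0$ for all $\zeta\in X'''$ and $t\in\C$, so that $dP_\zeta(\xi+\eta)=0$. By Lemma~\ref{NZD}(a), this confines $\xi+\eta$ to a subspace of dimension at most $n-3$. Then $\dim Y'\leq2n-4$, a contradiction. The claim, Lemma~\ref{NZD}(b) and symmetry take care of the first three functions.

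For the last, we use the familiar argument for collision invariants. Suppose that $\Delta_3\sigma=0$ on $Y$. At a general point of $Y$, the covectors $dP_\xi$ and $dP_\eta$ are independent. Keeping $\zeta$ and $\xi+\eta$ fixed, we can move within $Y$ in any direction $(w,-w,0)$ with $dP_\xi(w)=dP_\eta(w)=0$. Therefore
$$
  (d\sigma_\xi-d\sigma_\eta)\wedge dP_\xi\wedge dP_\eta=0\quad\mbox{on }X'\times X''.
$$
The two terms have different degrees in $\eta$, because $k\geq2$, so each vanishes. Lemma~\ref{NZD}(a) now gives $d\sigma_\xi\wedge dP_\xi=0$. Contracting with $\xi$ yields $k\sigma(\xi)\,dP_\xi=0$ on $X'$, which is a contradiction.
\end{Proof}

\begin{Lemma}\label{Pole}
Let $V\in R_2$ be real, and not identically zero on $T$. Then there is a point of $Z_3$ at which
$$
  P(\xi+\eta)=0,\qquad V(\xi,\eta)\,V(\xi+\eta,\zeta)\neq0,\qquad P(\xi+\zeta)\,P(\eta+\zeta)\neq0.
$$
\end{Lemma}

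\begin{Proof}
Let $T'=T\cap\{V\neq0\}$. When a transverse plane is perturbed, its $m$ lines in $X$ move holomorphically, and a pair in $T'$ can be carried along. It follows that the general plane contains a pair in $T'$. By Bertini's theorem, the restriction of $P$ to a general real $3$-dimensional subspace is admissible. We may therefore assume $n=3$.

For the same reason, the images of the maps $T'\to X$ given by $\xi$ and by $\xi+\eta$ have interior points. They are constructible and invariant under conjugation, so each contains a dense Zariski-open subset of $X$. We can thus find $(\xi,\eta)\in T'$ and $(\nu,\zeta)\in T'$ with $\nu=\xi+\eta$. Rotating the two planes about $\nu$ gives holomorphic arcs $\xi(s)$, $\eta(s)=\nu-\xi(s)$ and $\zeta(t)$ with these same properties. Each arc has non-constant image in the plane curve $\mathbf PX$, which contains no line. So none of the arcs lies in a $2$-dimensional subspace.

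By symmetry, it suffices to show that $P$ does not vanish identically on $w(s,t)=\xi(s)+\zeta(t)$. Suppose that it does. The direction of $w$ varies with $t$, for otherwise $\zeta(t)$ would lie in a fixed plane. So for general $(s,t)$, this direction is a smooth point of $\mathbf PX$ and not a flex. The Hessian $d^2P_w$, restricted to $\ker dP_w$, then has rank one and kernel $\C w$. Differentiating $P(w)=0$ gives
$$
  dP_w(\xi')=dP_w(\zeta')=0,\qquad d^2P_w(\xi',\zeta')=0.
$$
Hence one of $\xi'\wedge w$, $\zeta'\wedge w$ vanishes identically. In the first case, fix $s$ with $\xi'(s)\neq0$. Then $\zeta(t)$ lies in the span of $\xi(s)$ and $\xi'(s)$ for all $t$, a contradiction. The second case is symmetric.
\end{Proof}

\section{Connections on the Infinite Prolongation}

In this section, we identify the obstruction to linearizing an equation. We work in a neighborhood of $o\in\Ei$. The inadmissible forms make up a closed set, so we may assume that the symbol is admissible throughout this neighborhood.

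\subsection{The Filtration by Order}

After a linear change of $x$, we may take $F=u_{n\cdots n}-f$, where $f$ does not involve the $m$th derivative $u_{n\cdots n}$. Call a multi-index {\em reduced} if it contains $n$ fewer than $m$ times. The $x^i$ and the reduced $u_I$ are coordinates on $\Ei$. The contact forms $\theta_I=du_I-u_{Ij}dx^j$, with $I$ reduced, are a basis for the module $\I$ of all contact $1$-forms. We write $\theta$ for $\theta_\emptyset$, and for a function $g$ we set
$$
  \delta g=dg-(D_ig)\,dx^i\in\I.
$$
The $D_i$ act on $\I$ and its tensor powers by Lie derivative. They commute with $\delta$, and we have $D_i\theta_I=\theta_{Ii}$ and $L\theta=\delta F=0$.

Let $\I_d$ be spanned by the $\theta_I$ with $|I|\leq d$, and filter $\I^{\otimes r}$ by total order. At each point, the assignment $\theta_I\mapsto\xi^I$ identifies the associated graded space with the real part of $R_r$. An element of order $\leq d$ thus has a {\em symbol}, of degree $d$, in $R_r$. On symbols, $D_i$ acts as multiplication by $\Sigma_i$, and $L$ as multiplication by $P(\Sigma)$.

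By Lemma~\ref{NZD}(b), multiplication by $P(\Sigma)$ is, in each degree, an injective map of finite-rank vector bundles. This gives the following.

\begin{Lemma}\label{Division}
Let $r=2$ or $3$, and let $\alpha,\beta\in\I^{\otimes r}$.

\noindent (a) If $L\beta$ has order $\leq d$, then $\beta$ has order $\leq d-m$. In particular, $L$ is injective on $\I^{\otimes r}$.

\noindent (b) If $\alpha$ has order $\leq d$, and its symbol is divisible by $P(\Sigma)$ at a dense set of points, then $\alpha-L\beta$ has order $\leq d-1$ for some $\beta$.
\end{Lemma}

\subsection{Invariant Connections}

By a {\em connection} we mean an $\R$-linear map $\nabla:\I\to\I\otimes\I$ satisfying $\nabla(g\alpha)=\delta g\otimes\alpha+g\nabla\alpha$. It is {\em invariant} if it commutes with every $D_i$. Any $\beta\in\I\otimes\I$ determines a connection by
\begin{equation}\label{Conn}
  \nabla\theta_I=D_I\beta\qquad(I\mbox{ reduced}),
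\end{equation}
and every invariant connection is of this form. The connection (\ref{Conn}) commutes with $D_1,\ldots,D_{n-1}$. To find its commutator with $D_n$, put $\vartheta_l=D_n^l\theta$, and apply $\nabla$ to $\vartheta_m=\sum f_{u_I}\theta_I$. The result is that $[D_n,\nabla]\vartheta_l=0$ for $l<m-1$, and
\begin{equation}\label{Obstruction}
  \boxed{[D_n,\nabla]\vartheta_{m-1}=L\beta+F'',\qquad F''=\sum F_{u_Iu_J}\,\theta_I\otimes\theta_J.}
\end{equation}
So $\nabla$ is invariant exactly when $L\beta+F''=0$. A change of the defining function $F$ multiplies $L$ and $F''$ by the same factor.

The existence of an invariant connection is a contact-invariant property. Indeed, connections correspond, via
$$
  \widehat\nabla=dx^i\otimes D_i+\nabla,
$$
to the ordinary connections on $\I$ that agree with the Lie derivative along the distribution spanned by the $D_i$. The curvature of $\widehat\nabla$ is $dx^i\wedge[D_i,\nabla]+\nabla^2$, where $\nabla^2$ takes values in $\bigwedge^2\I\otimes\I$. Invariance therefore says that the curvature is annihilated by this distribution.

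\begin{Proposition}\label{Criterion}
The equation $\E$ is linearizable at $o$ if and only if $L\beta+F''=0$ has a solution $\beta\in\I\otimes\I$ near $o$. In that case we have
\begin{equation}\label{Omega}
  dx^i\otimes\theta_i+\beta=\omega^i\otimes\theta_i+\mu\otimes\theta
\end{equation}
for certain $1$-forms $\omega^i,\mu$, and the linearizing coordinates $(\bar x^i,\bar u,\bar u_i)$ on $J^1$ may be chosen so that the $d\bar x^i$ and the $\omega^i$ have the same span.
\end{Proposition}

\begin{Proof}
A linear equation has $F''=0$, so it has an invariant connection. This proves necessity. Now suppose that $L\beta+F''=0$.

\medskip\noindent
{\em Step 1: $\beta$ is symmetric and lies in $\I_1\otimes\I_1$.} Symmetry follows from that of $F''$ and the injectivity of $L$. Write $\beta=\sum\theta_I\otimes\alpha^I$, summed over reduced $I$. Let $p$ be the largest $|I|$ that occurs, and let $q$ be the largest order of an $\alpha^I$ with $|I|=p$. The terms of bi-order $(p,q)$ have a symbol $b(\xi,\eta)$, which is non-zero at some point. Note that $L\theta_I\in\I_{|I|+m-1}$, because $P=0$ in $R$. By the Leibniz rule, $L\beta$ lies in $\I_{p+m-1}\otimes\I$. Modulo $\I_{p+m-2}\otimes\I$, it has order $\leq q+1$ in the second factor, with symbol
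$$
  dP_\xi(\eta)\,b(\xi,\eta).
$$
This is non-zero by Lemma~\ref{NZD}(b). Since $F''\in\I_m\otimes\I_m$, we must have $p\leq1$. Thus (\ref{Omega}) holds, with $\omega^i-dx^i$ and $\mu$ in $\I_1$.

\medskip\noindent
{\em Step 2: $\widehat\nabla$ is flat.} The curvature $\nabla^2:\I\to\I^{\otimes3}$ is linear over functions and commutes with the $D_i$. Hence $L(\nabla^2\theta)=\nabla^2(L\theta)=0$. Lemma~\ref{Division}(a) gives $\nabla^2\theta=0$, and then $\nabla^2\theta_I=0$ for all $I$.

\medskip\noindent
{\em Step 3: the contact transformation.} The form (\ref{Omega}) is $\widehat\nabla\theta$. Differentiating it, and using flatness, gives
$$
  d\omega^i\equiv0,\qquad d\mu\equiv0\pmod{\{\omega^1,\ldots,\omega^n\}}.
$$
These forms are defined on a finite prolongation. There, the Frobenius theorem provides functions $\bar x^i$ whose differentials have the same span as the $\omega^i$. The Poincar\'e lemma with parameters provides a function $h$ with $dh+\mu\equiv0$ modulo $\{d\bar x^i\}$. The differentials of $\bar x^i$ and $h$ are combinations of $dx^j,du,du_j$, so these are locally functions on $J^1$. The contact form $\bar\theta=e^h\theta$ satisfies
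\begin{equation}\label{Flat}
  \widehat\nabla\bar\theta=d\bar x^i\otimes\lambda_i
\end{equation}
for some $\lambda_i\in\I$. Because $\beta$ is symmetric, the skew part of $\widehat\nabla\theta$ is $dx^i\wedge\theta_i=d\theta$. It follows that $d\bar\theta=d\bar x^i\wedge\lambda_i$. Applying the Poincar\'e lemma again, on $J^1$, we obtain
$$
  \bar\theta=d\bar u-\bar u_i\,d\bar x^i.
$$
Since $\bar\theta$ is a contact form, $(\bar x^i,\bar u,\bar u_i)$ are local coordinates, and they define a contact transformation. It can be prolonged at $o$, because $\omega^i(D_j)=\delta^i_j$.

\medskip\noindent
{\em Step 4: the new equation is linear.} In the new coordinates, $\widehat\nabla$ corresponds to an invariant connection $\bar\nabla$. By (\ref{Flat}), the element $\bar\beta=\bar\nabla\bar\theta$ of $\I\otimes\I$ has its first factor in the span of the $d\bar x^i$, so $\bar\beta=0$. Now (\ref{Obstruction}) gives $\bar F''=0$. This says that when the equation is solved for a highest derivative, the right-hand side is an affine function of the remaining $\bar u_I$.
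\end{Proof}

\section{Higher-Order Symmetries}

We now show that a symmetry of order at least $2$ allows us to solve $L\beta+F''=0$, one order at a time.

A generalized symmetry $\varphi$ defines the vector field $S=\sum(D_I\varphi)\,\partial/\partial u_I$ on $\Ei$. Its Lie derivative, also written $S$, commutes with $\delta$ and the $D_i$, and $S\theta_I=D_I\delta\varphi$. Suppose that $\delta\varphi$ has order $\leq k$, where $k\geq2$, with symbol $\sigma$. Then $S$ raises order by at most $k$. It acts on symbols in $R_2$ as multiplication by $\sigma(\xi)+\sigma(\eta)$, and similarly in $R$ and $R_3$.

\begin{Proposition}\label{Key}
Suppose that $k\geq2$ and that $\sigma$ is non-zero at every point. If $\rho=L\beta+F''$ has order $\leq d$, then its symbol $V$, of degree $d$, is divisible by $P(\Sigma)$ at every point.
\end{Proposition}

The proof occupies the next three subsections.

\subsection{Some Linear Algebra}

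For $r=2,3$, let $\mathcal H_r$ be the space of maps $B:\I\to\I^{\otimes r}$ that are linear over functions and commute with $D_1,\ldots,D_{n-1}$. Such a map is determined by $B\vartheta_0,\ldots,B\vartheta_{m-1}$, which are arbitrary. We say that $B$ has {\em degree} $\leq e$ if it raises order by at most $e$.

For $\alpha\in\I^{\otimes r}$, let $\iota(\alpha)\in\mathcal H_r$ send $\vartheta_{m-1}$ to $\alpha$, and the lower $\vartheta_l$ to zero. In the other direction, write $L=\sum_{l=0}^mL_lD_n^l$, where $L_l$ involves only $D_1,\ldots,D_{n-1}$ and $L_m=1$. Define
$$
  \ep(B)=\sum_{l=1}^mL_l\sum_{i+j=l-1}D_n^i(B\vartheta_j).
$$
The inner sum telescopes on a commutator with $D_n$, and $L\theta=0$, so we have
\begin{equation}\label{Eps}
  \ep(\iota(\alpha))=\alpha,\qquad \ep([D_n,B])=L(B\theta).
\end{equation}

\begin{Lemma}\label{Tensors}
(a) Every $B\in\mathcal H_r$ can be written as $[D_n,B']+\iota(\alpha)$, and $\alpha$ may be altered by any element of $L(\I^{\otimes r})$.

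\noindent (b) If $[D_n,B]$ has degree $\leq e+1$, then $B$ has degree $\leq e$.
\end{Lemma}

\begin{Proof}
For (a), choose $B'\theta$ freely, and put $B'\vartheta_{l+1}=D_nB'\vartheta_l-B\vartheta_l$ for $l\leq m-2$. Then $B-[D_n,B']=\iota(\alpha)$, with $\alpha=\ep(B)-L(B'\theta)$.

For (b), we see from (\ref{Eps}) that $L(B\theta)$ has order $\leq e+m$, so $B\theta$ has order $\leq e$. Now use $B\vartheta_{l+1}=D_nB\vartheta_l-[D_n,B]\vartheta_l$ inductively.
\end{Proof}

At each point, a map $B$ of degree $\leq e$ induces a symbol $b:R\to R_r$, with $b(\xi_jh)=\Sigma_jb(h)$ for $j<n$. In commutators, we let $h\in R$ act on $R_2$ by $h(\xi)+h(\eta)$, and on $R_3$ by $h(\xi)+h(\eta)+h(\zeta)$. The symbols of $[D_n,B]$ and $[S,B]$ are then $[\xi_n,b]$ and $[\sigma,b]$.

Replacing operators by their symbols defines $\ep(b)\in R_r$, which is the symbol of $\ep(B)$. This definition applies equally when $b$ takes values in a localization of $R_r$. As in (\ref{Eps}),
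\begin{equation}\label{EpsSym}
  \ep([\xi_n,b])=P(\Sigma)\,b(1).
\end{equation}
Hence $\ep(b\circ\xi_j)\equiv\Sigma_j\,\ep(b)$ modulo $P(\Sigma)$ for {\em every} $j$. It follows that $\ep(b\circ\sigma)\equiv\sigma(\Sigma)\,\ep(b)$, and so
\begin{equation}\label{Resonance}
  \boxed{\ep([\sigma,b])\equiv\Delta_r\sigma\cdot\ep(b)\pmod{P(\Sigma)}.}
\end{equation}

\subsection{The Three-Wave Identity}

Let $\nabla$ be the connection (\ref{Conn}), and consider the two elements of $\mathcal H_2$
$$
  A=[D_n,\nabla]=\iota(\rho),\qquad K=[S,\nabla].
$$
Since $S$ and $D_n$ commute,
\begin{equation}\label{Jacobi1}
  [D_n,K]=[S,A].
\end{equation}
Put $e=d-m$. Then $A$ has degree $\leq e+1$, and Lemma~\ref{Tensors}(b) shows that $K$ has degree $\leq e+k$. Their symbols $a$ and $\kappa$ satisfy $[\xi_n,\kappa]=[\sigma,a]$ and $\ep(a)=V$. From (\ref{EpsSym}) and (\ref{Resonance}) we conclude that
$$
  \Delta_2\sigma\cdot V\equiv0\pmod{P(\Sigma)}.
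$$
By Lemma~\ref{Three}, it remains only to show that $V$ vanishes on $T$. For $m=2$, the proof of Proposition~\ref{Key} is already complete.

\subsection{The Four-Wave Identity}

We next take the covariant derivative of (\ref{Jacobi1}). For $B\in\mathcal H_2$, define maps $\I^{\otimes2}\to\I^{\otimes3}$ by
$$
  B^{12}=B\otimes1,\quad B^{23}=1\otimes B,\quad B^{13}=\tau\circ(1\otimes B),\quad
  \tilde B=B^{12}+B^{13}+B^{23},
$$
where $\tau$ exchanges the first two factors. Extend $\nabla$ to $\I^{\otimes2}$ by
$$
  \nabla(\alpha\otimes\alpha')=\nabla\alpha\otimes\alpha'+\tau(\alpha\otimes\nabla\alpha'),
$$
and set $\nabla B=\nabla\circ B-B^{23}\circ\nabla\in\mathcal H_3$. The Leibniz rule gives
\begin{align*}
  [S,\nabla A]&=\nabla[S,A]+(K^{12}+K^{13})A-A^{23}K,\\
  [D_n,\nabla K]&=\nabla[D_n,K]+(A^{12}+A^{13})K-K^{23}A.
\end{align*}
Subtracting, and using (\ref{Jacobi1}), we obtain
\begin{equation}\label{Jacobi2}
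  [S,\nabla A]-[D_n,\nabla K]=N,\qquad N=\tilde KA-\tilde AK.
\end{equation}
The map $N$ has degree $\leq2e+k+1$, with symbol $\tilde\kappa a-\tilde a\kappa$.

Write $\nabla A=[D_n,B']+\iota(\alpha)$, as in Lemma~\ref{Tensors}(a). Then
$$
  [S,\iota(\alpha)]=N+[D_n,B''],\qquad B''=\nabla K-[S,B'].
$$
Suppose that $\iota(\alpha)$ has degree $\leq e'$, where $e'\geq2e+1$, and let $W$ be the corresponding symbol of $\alpha$. By Lemma~\ref{Tensors}(b), $B''$ has degree $\leq e'+k-1$, so we may take symbols and apply $\ep$. If $e'>2e+1$, then $N$ does not contribute, and we get $\Delta_3\sigma\cdot W\equiv0$. By Lemma~\ref{Four}, $W$ is then divisible by $P(\Sigma)$ at every point, and Lemmas~\ref{Division}(b) and~\ref{Tensors}(a) allow us to lower $e'$. We may therefore take $e'=2e+1$, in which case
\begin{equation}\label{Wrel}
  \Delta_3\sigma\cdot W\equiv\ep(\tilde\kappa a-\tilde a\kappa)\pmod{P(\Sigma)}.
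\end{equation}

We evaluate the right-hand side at a fixed point of $\Ei$. Represent each element of $R$, and of $R_2$, by the polynomial having degree less than $m$ in $\xi_n$ and $\eta_n$. Define
$$
  \gamma:R\to R_2[P(\Sigma)^{-1}],\qquad \gamma(h)=\frac{V(\xi,\eta)\,h(\xi+\eta)}{P(\xi+\eta)}.
$$
Evaluation on $1,\xi_n,\ldots,\xi_n^{m-1}$ shows that $a=[\xi_n,\gamma]$. It follows that $\kappa-[\sigma,\gamma]$ commutes with $\xi_n$. By (\ref{EpsSym}) it annihilates $1$, and hence all of $R$. Thus $\kappa=[\sigma,\gamma]$.

Now form $\tilde\gamma$, inverting $P(\xi+\eta)$, $P(\xi+\zeta)$ and $P(\eta+\zeta)$ in $R_3$. Using $[\sigma,a]=[\xi_n,\kappa]$, we find
$$
  \tilde\kappa a-\tilde a\kappa=[\sigma,\tilde\gamma]\,a-[\xi_n,\tilde\gamma]\,\kappa
  =[\sigma,\tilde\gamma a]-[\xi_n,\tilde\gamma\kappa].
$$
We also have $\ep(\tilde\gamma a)=\tilde\gamma(V)$. So in the localized ring, (\ref{Wrel}) reads
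$$
  \Delta_3\sigma\cdot(W-\tilde\gamma(V))\equiv0\pmod{P(\Sigma)}.
$$
By Lemma~\ref{Four}, the following then holds on a dense subset of $Z_3$:
$$
  W=\frac{V(\xi,\eta)V(\xi+\eta,\zeta)}{P(\xi+\eta)}
   +\frac{V(\xi,\zeta)V(\eta,\xi+\zeta)}{P(\xi+\zeta)}
   +\frac{V(\eta,\zeta)V(\xi,\eta+\zeta)}{P(\eta+\zeta)}.
$$
Suppose that $V$ does not vanish on $T$, and approach the point given by Lemma~\ref{Pole} from within this subset. The first fraction is unbounded. The other two, and the polynomial $W$, remain bounded. This contradiction completes the proof of Proposition~\ref{Key}.\hfill$\square$

\subsection{Proofs of Theorems~\ref{Main} and~\ref{Sharp}}

\noindent\textbf{Proof of Theorem~\ref{Main}.}
(a) Shrink the neighborhood so that $\delta\varphi\notin\I_1$ at each of its points. The pointwise order of $\delta\varphi$ is bounded and lower semicontinuous, so it is locally constant on a dense open set. Proposition~\ref{Key} applies locally on that set. By Lemma~\ref{Division}(b), whenever $L\beta+F''$ has order $\leq d$, we can alter $\beta$ so that it has order $\leq d-1$. After finitely many steps we have $L\beta+F''=0$, and Proposition~\ref{Criterion} applies.

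(b) For a linear equation take $\beta=0$, so that $A=0$. Then (\ref{Jacobi1}) and Lemma~\ref{Tensors}(b) give $K=0$. Hence $\nabla\delta\varphi=\nabla S\theta=S\nabla\theta=0$. This says that the second derivatives of $\varphi$ with respect to the reduced $u_I$ all vanish.\hfill$\square$

\medskip

\noindent\textbf{Proof of Theorem~\ref{Sharp}.}
Write $P=P_1P_2$, with degrees $1\leq m_1\leq m_2$, so that $2\leq m_2<m$. Let $G\neq0$ be a multiple of $P_1$ of degree $m_2$, and define
$$
  v=G(D)u,\qquad w=P_2(D)u+v-e^v,\qquad F=P_1(D)w-1.
$$
Choose $o$ with vanishing $(m-1)$-jet, with $P(D)u=1$, and with $(P_1G)(D)u\neq0$. Then $F(o)=0$, and the symbol at $o$ is $P$.

For $l\geq1$, the function $\varphi=D_j^lw$ satisfies $P_1(D)\varphi=0$ on $\Ei$, and hence also $G(D)\varphi=0$. Therefore
$$
  L\varphi=P_1(D)\bigl(P_2(D)\varphi+(1-e^v)\,G(D)\varphi\bigr)=0.
$$
The symbol of $\delta\varphi$ at $o$ is $\xi_j^lP_2$. This is non-zero modulo $P$, provided that we choose $j$ so that $P_1$ divides no power of $\xi_j$.

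Prolonged contact transformations are rational on the fibers of $J^m\to J^1$. So if $\E$ were linearizable at $o$, then its fiber through $o$ would locally be a smooth algebraic hypersurface. Solve this for a derivative of order $m$, and let the other fiber coordinates move along a line on which $v=t$. All coordinates are then algebraic functions of $t$. But the equation reads
$$
  e^v\,Y=(P+P_1G)(D)u-1,
$$
where $Y=e^{-v}P_1(D)e^v$ is a polynomial in the coordinates, non-zero at $o$. This would make $e^t$ an algebraic function.\hfill$\square$

\section{Noether's Theorem}\label{Noether}

We now turn to Euler-Lagrange equations. Let $\Pi=\theta\wedge\Psi$ be a Poincar\'e-Cartan form on $M\subset J^1$. Thus $\Pi$ is closed, and $\Psi$ is primitive modulo $\theta$. Its Euler-Lagrange equation is $F=0$, where $\Psi\equiv F\,dx$ modulo contact forms on $J^2$. The linearization $L$ is self-adjoint.

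Let $H^{p,q}$ be the cohomology of $d_H=dx^i\wedge D_i$ on forms on $\Ei$ of contact degree $p$ and horizontal degree $q$. Following \cite[\S4.3.2]{BGG}, the space of conservation laws is
$$
  \bar{\mathcal C}=\ker(d_1:H^{1,n-1}\to H^{2,n-1}),
$$
where $d_1$ is induced by $d$. Over contractible domains, this is the space of conserved $(n-1)$-forms of all orders, modulo trivial ones. The form $\Pi$ defines a class $[\Pi]\in H^{2,n-1}$, and $\mathfrak g_{[\Pi]}$ denotes the generalized symmetries preserving this class.

\subsection{Conservation Laws of All Orders}

We use the following theorem of Vinogradov \cite{Vin}; see also \cite{BG}. {\em For a scalar equation with non-vanishing symbol, there is an isomorphism $H^{1,n-1}\cong\ker L^*$. If a form $\alpha$ of bidegree $(1,n-1)$ on $J^\infty$ satisfies $d_H\alpha=\psi\,\delta F\wedge dx$ at the points of $\Ei$, then its class corresponds to $\psi$.} In our coordinate setting, this yields the statement conjectured in \cite{BGG}.

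\begin{Proposition}\label{Conj}
The map $S\mapsto[S\ip\Pi]$ is an isomorphism from the space of generalized symmetries to $H^{1,n-1}$, and it carries $\mathfrak g_{[\Pi]}$ onto $\bar{\mathcal C}$.
\end{Proposition}

\begin{Proof}
On $J^\infty$, decompose $\Pi=F\,\theta\wedge dx+\Pi_2+\cdots$ by contact degree. The equation $d\Pi=0$ gives $\delta F\wedge\theta\wedge dx+d_H\Pi_2=0$. Extend $\varphi$ off $\Ei$, and contract with $S$, to obtain
$$
  d_H(S\ip\Pi_2)=(L\varphi)\,\theta\wedge dx-\varphi\,\delta F\wedge dx.
$$
So $[S\ip\Pi]$ corresponds to $-\varphi\in\ker L=\ker L^*$, which proves the first claim. The second follows from $d_1[S\ip\Pi]=\mathcal L_S[\Pi]$.
\end{Proof}

\noindent\textbf{Proof of Theorem~\ref{AllOrders}.}
Prolongation gives an inclusion $\mathfrak g_\Pi\subset\mathfrak g_{[\Pi]}$, and by Proposition~\ref{Conj} it suffices to prove equality. Let $\varphi\in\mathfrak g_{[\Pi]}$. By Theorem~\ref{Main} and the connectedness of the fibers, $\varphi$ is a function on $M$. It generates a contact vector field $v$ whose prolongation is tangent to $\E$.

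Consequently $\mathcal L_v\Pi=\theta\wedge\Psi'$, where $\Psi'$ is primitive and vanishes on the Lagrangian planes belonging to $\E$. At each point of $M$, these planes are Zariski dense in the hyperplane section $\{\Psi=0\}$ of the complex Lagrangian Grassmannian. Here we use the fact that such a section is reduced and irreducible, because the Pl\"ucker class generates the Picard group. Hence $\mathcal L_v\Pi=c\,\Pi$ for some function $c$.

As in \cite[\S1.3]{BGG}, non-degeneracy and $dc\wedge\Pi=0$ force $c$ to be constant. We now have $c[\Pi]=0$, and contraction with $v$ gives $c[v\ip\Pi]=0$. By Proposition~\ref{Conj}, either $c=0$ or $v=0$. In both cases $v\in\mathfrak g_\Pi$.\hfill$\square$

\subsection{Examples}

Proposition~\ref{Criterion} makes it easy to check that an equation is nowhere linearizable. In each example, $n\geq3$.

\medskip\noindent
\textbf{Example 1.} Consider $\Delta_gu=f(x,u)$, for an arbitrary metric $g$ of any signature. Here $F''=-f_{uu}\,\theta\otimes\theta$ has order $0$, while a non-zero $L\beta$ has order at least $2$. So if $f_{uu}\neq0$, all generalized symmetries and conservation laws are classical. The result of \cite[\S4.3.2]{BGG} is the case of the Euclidean metric and $f=f(u)$.

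\medskip\noindent
\textbf{Example 2.} Consider $\det(u_{ij})=f(x,u,\nabla u)$, with $f\neq0$. Take $F=\log(\det(u_{ij})/f)$, and let $g=(g^{ij})$ be the inverse of $(u_{ij})$. Then $F''$ has symbol $-g(\xi,\eta)^2$, and $P(\Sigma)=2g(\xi,\eta)$. A solution $\beta$ would therefore have symbol $\frac12g(\xi,\eta)$, so that
$$
  \omega^i\equiv\tfrac12(dx^i+g^{ij}du_j)\pmod{\{\theta\}}.
$$
The span of these forms and $\theta$ varies with $(u_{ij})$, so it is not pulled back from $J^1$. The equation is thus nowhere linearizable, and all of its generalized symmetries are classical. In particular, hypersurfaces in $\mathbf E^{n+1}$ of constant non-zero Gauss-Kronecker curvature have only classical conservation laws. For $K=-1$, the second-order Euclidean-invariant laws were ruled out in \cite[\S4.3.3]{BGG}.

\medskip\noindent
\textbf{Example 3.} Consider hypersurfaces of prescribed mean curvature $H$ in a Riemannian manifold $(Q^{n+1},h)$, where $H$ is a function on $Q$. The equation is quasi-linear, so $F''$ has order $\leq3$, and a solution $\beta$ would have order $\leq1$. Then $\omega^i\equiv dx^i$ modulo $\theta$, and the linearizing $(\bar x^i,\bar u)$ would be coordinates on $Q$.

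In these coordinates, the symbol is proportional to the inverse of the induced metric
$$
  h_{ij}+h_{i0}\bar u_j+h_{0j}\bar u_i+h_{00}\bar u_i\bar u_j.
$$
For a linear equation, the conformal class of this metric would be independent of $\bar u_1$. But its derivative with respect to $\bar u_1$ is generically non-zero and has rank at most $2<n$. So the equation is nowhere linearizable.

By \cite[\S2.5]{BGG}, the algebra $\mathfrak g_\Pi$ consists of the Killing fields that preserve $H$. Theorem~\ref{AllOrders} shows that these account for the conservation laws of every order. This is in contrast with surfaces of constant mean curvature, which have an infinite sequence of higher-order conservation laws \cite{FW}.

\end{document}
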